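# Rare colours: a short proof of the Dvořák–Pekárek–Sereni theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Pekárek and Sereni characterized the hereditary graph parameters whose generalized choice numbers bound the colouring number. We give a short, self-contained proof using one random list assignment and two first-moment estimates. The key observation is that, with random lists from a large palette, few vertices can take one of the colours that are rarest among their earlier neighbours. A separate short argument improves the numerical bound in the original proof from $2^{14}k^2s^44^s$ to $2^{11}ks^42^s$, which is best possible up to a factor $O(s^4)$.

## 1. Introduction

Graphs are finite and simple, and colourings need not be proper. An *$s$-list assignment* $L$ gives each vertex $v$ a set $L(v)$ of at least $s$ colours. An *$L$-colouring* gives each $v$ a colour from $L(v)$. The *colouring number* $\operatorname{col}(G)$ is the least $t$ such that every non-null subgraph of $G$ has a vertex of degree less than $t$.

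Let $f$ be a graph parameter with values in $\mathbb N\cup\{\infty\}$. Write $\chi^\ell_{f,p}(G)\le s$ if, for every $s$-list assignment $L$, there is an $L$-colouring in which every colour class $C$ satisfies $f(G[C])\le p$. The parameter $f$

- is *hereditary* if $f(H)\le f(G)$ for every induced subgraph $H$ of $G$;
- *bounds the average degree* if for every $p$ there is a $k$ such that all graphs with $f(G)\le p$ have average degree at most $k$;
- satisfies (CD) if for all $p$ and $s$ there is an $s'$ such that $\chi^\ell_{f,p}(G)\le s$ implies $\operatorname{col}(G)\le s'$.

The main theorem of [4] is the following.

**Theorem 1** (Dvořák, Pekárek and Sereni [4, Theorem 3]). *A hereditary graph parameter satisfies (CD) if and only if it bounds the average degree.*

### Previous work

For proper colourings, Alon [1] proved that the choice number tends to infinity with the average degree $d$. He later obtained the lower bound $(\frac12-o(1))\log_2 d$ in [2], and Kang [8] extended it to colour classes of bounded maximum degree. Using their container theorem, Saxton and Thomason [10] obtained the sharp bound $(1-o(1))\log_2 d$. Their method also handles sparse colour classes, and their Theorem 8.2 gives this bound for planar classes.

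The simplest proof of Theorem 1 that I know of is the original one, which adapts [2, 8]. It shows that minimum degree $d\ge 2^{14}k^2s^44^s$ yields $s$-lists that force a monochromatic subgraph of average degree greater than $k$ [4, Theorem 8]. It has three parts.

1. Sample about $n/\sqrt d$ vertices and give them random lists. This is analysed by a Chernoff bound, an estimate for a ratio of binomial coefficients, and a union bound over halves of the palette.
2. Fix the outcome and choose a second round of lists. This needs another Chernoff bound and a union bound over colourings of the sample.
3. Extract a dense monochromatic subgraph by comparing the number of blocked vertices with the size of the sample.

Alon's staged scheme also underlies recent work such as [7].

### What is new

We deduce Theorem 1 from the following statement, which has a direct half-page proof.

**Theorem 2.** *For all positive integers $s$ and $k$ there is a $d$ with the following property. Every $n$-vertex graph of minimum degree at least $2d$ has an $s$-list assignment $L$ such that every $L$-colouring has more than $kn/2$ monochromatic edges.*

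All lists are chosen at once, from the same distribution. The proof needs no vertex sample, bipartite subgraph, conditioning, Chernoff bound or binomial estimate. A large palette, and vertices that see every list among their neighbours, come from Alon [1]. Seeing each list many times is used by Kang [8]. The new ingredient is a count of the colourings in which many vertices take a locally rare colour. This count mentions neither $k$ nor properness, so allowing monochromatic edges costs no extra work.

Theorem 2 makes a whole colour class dense. As a by-product, the "if" direction of Theorem 1 holds without heredity.

Sections 2 and 3 are the complete proof of Theorem 1. That theorem asserts no particular value of $s'$, and the value this proof gives is superexponential in $s$. To recover the numerical result of [4] as well, Section 4 proves a stronger one by an independent argument.

**Theorem 3.** *Let $s$ and $k$ be positive integers. Every graph of average degree at least $2^{11}ks^42^s$ has an $s$-list assignment $L$ such that every $L$-colouring has a monochromatic subgraph of average degree greater than $k$.*

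The growth rate $2^s$ is that of Saxton and Thomason. What Theorem 3 adds is a short self-contained proof and an explicit bound, linear in $k$ and valid for all $s$ and $k$.

## 2. Proof of Theorem 2

Fix a palette of $q=s(4s)^6$ colours, and call its $s$-element subsets *lists*. Choose $d$ so large that, with probability greater than $11/12$, a sequence of $d$ independent uniformly random lists contains every list at least $3ks$ times. This is possible because there are only finitely many lists.

Order the vertices arbitrarily. Each vertex has at least $d$ earlier neighbours or at least $d$ later ones. Reversing the order if necessary, we may assume that at least $n/2$ vertices have at least $d$ earlier neighbours. Give each vertex $v$ an independent uniformly random list $L(v)$.

**Many vertices are rich.** Call $v$ *rich* if every list is given to at least $3ks$ earlier neighbours of $v$. Among the vertices with at least $d$ earlier neighbours, the expected number that are not rich is less than $n/12$. By Markov's inequality, with probability greater than $1/2$ this number is less than $n/6$, and then

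$$\text{more than } n/3 \text{ vertices are rich.}\tag{1}$$

**Few vertices are thrifty.** Let $\varphi$ be any colouring from the palette. Let $R_\varphi(v)$ consist of the $s$ colours that occur least often on the earlier neighbours of $v$, with ties broken by a fixed order of the palette. Call $v$ *thrifty* if $\varphi(v)\in R_\varphi(v)$. These definitions do not involve $L$.

Since $R_\varphi(v)$ depends only on the colours of earlier vertices, colouring the vertices in order shows that exactly $s^{|T|}q^{n-|T|}$ colourings make all vertices of a given set $T$ thrifty. Each colouring is an $L$-colouring with probability $(s/q)^n$. Summing over sets $T$ of size at least $n/6$, the expected number of $L$-colourings with at least $n/6$ thrifty vertices is at most

$$2^n\cdot q^n\Big(\frac sq\Big)^{n/6}\cdot\Big(\frac sq\Big)^n=\frac{(2s)^n}{(4s)^n}\le\frac12 .$$

So with probability at least $1/2$,

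$$\text{every $L$-colouring has fewer than } n/6 \text{ thrifty vertices.}\tag{2}$$

**Conclusion.** Fix $L$ satisfying (1) and (2), and let $\varphi$ be an $L$-colouring. More than $n/6$ vertices are rich and not thrifty. Let $v$ be one of them.

As $v$ is rich, at least $3ks$ of its earlier neighbours have the list $R_\varphi(v)$. So some colour of $R_\varphi(v)$ occurs on at least $3k$ earlier neighbours. As $\varphi(v)\notin R_\varphi(v)$, the colour $\varphi(v)$ occurs on at least as many. Thus $v$ is the later end of at least $3k$ monochromatic edges, and in total there are more than $3k\cdot n/6=kn/2$ such edges. ∎

## 3. Proof of Theorem 1

Suppose that $f$ bounds the average degree. Given $p$ and $s$, where we may assume $s\ge1$, choose a positive integer $k$ such that all graphs with $f\le p$ have average degree at most $k$. Take $d$ from Theorem 2.

If $\operatorname{col}(G)>2d$, then $G$ has an induced subgraph $H$ of minimum degree at least $2d$. Give $H$ the lists from Theorem 2, and give every other vertex a list of $s$ colours that appear in none of those lists. In any colouring from these lists, the colour classes that meet $H$ partition $V(H)$ and together span more than $k|V(H)|/2$ edges. One of them, say $C$, therefore has average degree greater than $k$, so $f(G[C])>p$. Hence $\chi^\ell_{f,p}(G)>s$, and (CD) holds with $s'=2d$.

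The converse is as in [4]. Suppose that $f$ is hereditary and satisfies (CD). Given $p$, take $s'$ from (CD) with $s=1$. If $f(G)\le p$, then heredity gives $\chi^\ell_{f,p}(G)\le1$, so $\operatorname{col}(G)\le s'$. Repeatedly deleting a vertex of degree less than $s'$ shows that $G$ has average degree at most $2s'$. ∎

## 4. The numerical bound

This section is not needed for Theorem 1. The marking procedure below is in the style of Kleitman and Winston [9]. The use of degree weights and initial segments follows [10], and the lists are chosen by a potential argument of Erdős–Selfridge type [6].

**Proof of Theorem 3.** Number the vertices $1,\dots,n$ so that their degrees satisfy $d_1\ge\dots\ge d_n$. Put $D=\sum_v d_v$ and $[i]=\{1,\dots,i\}$. For real numbers $a_v,b_v$,

$$\sum_{v\le i}a_v\le\sum_{v\le i}b_v\ \text{ for all } i\quad\Longrightarrow\quad\sum_v d_va_v\le\sum_v d_vb_v.\tag{3}$$

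To see this, multiply the $i$th inequality by $d_i-d_{i+1}\ge0$, where $d_{n+1}=0$, and add.

Use a palette of $q=8s^2$ colours and put $\varepsilon=2^{-s-2}$. Given a colouring $\varphi$ from the palette, scan the vertices in order, marking some of them. At any moment, call a colour $c$ *blocked at $u$* if at least $k$ neighbours of $u$ with colour $c$ have been marked so far. On reaching $v$, let $X_v$ be the set of colours that are

- (a) blocked at $v$, or
- (b) unblocked at $d_v/(8s)$ or more neighbours of $v$.

Mark $v$ if and only if $\varphi(v)\in X_v$. Let $M$ be the final set of marked vertices, and put $\pi_v=\binom{|X_v|}{s}/\binom qs$.

**Step 1. Every colouring satisfies $\sum_v d_v\pi_v\ge2\varepsilon D$.**

Fix a colour $c$, and consider an edge $vu$ with $v<u$ and $c\notin X_v\cup X_u$. The colour $c$ is unblocked at $u$ when $u$ is reached, and so also when $v$ is reached. Since $c$ fails (b) at $v$, each $v$ is the earlier end of at most $d_v/(8s)$ such edges. Every other edge has an end $w$ with $c\in X_w$. Hence

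$$\sum_{w:\,c\in X_w}d_w\ge \frac D2-\frac D{8s}.$$

Summing over $c$ gives $\sum_v d_v|X_v|\ge(4s^2-s)D$. Also $\pi_v\ge(\max\{|X_v|-s,0\}/q)^s$, and this lower bound is convex and nondecreasing in $|X_v|$. The inequalities of Jensen and Bernoulli give

$$\frac1D\sum_v d_v\pi_v\ge\Big(\frac{4s^2-2s}{8s^2}\Big)^s=2^{-s}\Big(1-\frac1{2s}\Big)^s\ge2\varepsilon .$$

**Step 2. If all monochromatic subgraphs have average degree at most $k$, then $\sum_{v\in M}d_v\le128ks^3n$.**

Let $M_a$ consist of the marked vertices whose colour satisfied (a), and let $M_b=M\setminus M_a$. On reaching $v\in M_b$, charge each pair $(u,\varphi(v))$ such that $u$ is a neighbour of $v$ at which $\varphi(v)$ is unblocked. Each of the $qn$ vertex–colour pairs is charged at most $k$ times, because it is then blocked. By (b),

$$\sum_{v\in M_b}d_v\le8s\cdot kqn=64ks^3n.$$

Each vertex of $M_a$ has at least $k$ earlier marked neighbours of its own colour, whereas $M\cap[i]$ spans at most $k|M\cap[i]|/2$ monochromatic edges. So $|M_a\cap[i]|\le|M_b\cap[i]|$ for every $i$. By (3), $\sum_{v\in M_a}d_v\le\sum_{v\in M_b}d_v$, which completes this step.

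**Step 3. There is an $s$-list assignment $L$ such that every $L$-colouring satisfies $\sum_v d_v(\pi_v-\varepsilon)\le3s\sum_{v\in M}d_v$.**

The *record at time $i$* is the set $M\cap[i]$ together with the colours of its vertices. It depends only on $\varphi(1),\dots,\varphi(i)$, and it determines $X_v$ for every vertex $v\le i+1$. Give it the weight

$$(\varepsilon/s)^{|M\cap[i]|}\exp\Big(\sum_{v\le i}(\pi_v-\varepsilon)\Big).$$

We choose the lists in order. Let $Z_i$ be the total weight of the distinct records at time $i$ that arise by colouring $[i]$ from its lists. Thus $Z_0=1$.

Suppose that $L(1),\dots,L(v-1)$ are fixed, and let $L(v)$ be a uniformly random $s$-subset of the palette. A record at time $v-1$ has at most $s$ extensions in which $v$ is marked. It has one more extension, with $v$ unmarked, precisely when $L(v)\not\subseteq X_v$, which has probability $1-\pi_v$. So the expected total weight of its extensions is at most its own weight multiplied by

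$$(\varepsilon+1-\pi_v)\,e^{\pi_v-\varepsilon}\le1 .$$

We can therefore choose $L(v)$ so that $Z_v\le Z_{v-1}$.

With these lists, every record of every $L$-colouring has weight at most $1$. Taking logarithms and using $s/\varepsilon=s2^{s+2}\le e^{3s}$, we obtain

$$\sum_{v\le i}(\pi_v-\varepsilon)\le3s\,|M\cap[i]|\qquad\text{for every } i.$$

Now (3) completes this step.

Finally, suppose that some $L$-colouring has no monochromatic subgraph of average degree greater than $k$. The three steps give $\varepsilon D\le384ks^4n$. Thus $D/n\le1536ks^42^s<2^{11}ks^42^s$, contrary to the hypothesis. ∎

**Sharpness.** The palette-splitting argument of Erdős, Rubin and Taylor [5] shows that Theorem 3 is best possible up to a factor $O(s^4)$, uniformly in $k$. Let $s\ge2$ and $m=k2^{s-2}$, and take any $s$-list assignment of $K_{m,m}$. Allot each colour to one of the two sides, independently and uniformly. Call a vertex *exceptional* if its list has no colour allotted to its side.

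Some allotment has at most $2m2^{-s}=k/2$ exceptional vertices. Colour these arbitrarily from their lists, and give every other vertex a colour from its list allotted to its side. Every monochromatic edge then meets an exceptional vertex. So a monochromatic subgraph on $h$ vertices has at most $kh/2$ edges, and its average degree is at most $k$.
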